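\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[An elementary proof for Pfaffian systems]{An elementary proof of optimal regularity for two-dimensional Pfaffian systems and the fundamental theorem of surface theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of Litzinger's theorem that, on a simply connected planar domain, a compatible Pfaffian system with antisymmetric $L^2$ coefficients is solved by a rotation field of class $W^{1,2}_\loc$. For smooth coefficients, two ordinary differential equations produce an approximate solution whose error in $L^1$ is bounded by the curvature in $L^1$. Mollification and Rellich's theorem then yield an exact solution. No Coulomb gauge, elliptic theory, selection of good slices, or gluing is needed. We also deduce the fundamental theorem of surface theory in the class $W^{2,2}_\loc$.
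\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\Omega_1\,\dd x_1+\Omega_2\,\dd x_2$ be a matrix-valued one-form on an open set $U\subset\R^2$. We look for a matrix field $P$ that solves the Pfaffian system
\begin{equation}\label{eq:Pfaff}
  \partial_iP=P\Omega_i,\qquad i=1,2.
\end{equation}
For an invertible solution, equality of the mixed derivatives forces the curvature of $\Omega$ to vanish:
\begin{equation}\label{eq:Compatibility}
  F(\Omega):=\partial_1\Omega_2-\partial_2\Omega_1+[\Omega_1,\Omega_2]=0,
\end{equation}
where $[X,Y]=XY-YX$. If $\Omega$ is locally square-integrable, then the commutator is locally integrable and \eqref{eq:Compatibility} can be read in the sense of distributions. The purpose of this note is to give a simple proof of the following result of Litzinger \cite[Theorem 1]{litzinger}, who states it for $\Omega\in L^2$.

\begin{theorem}\label{thm:Pfaff}
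Suppose that $U\subset\R^2$ is open, connected, and simply connected, and that $\Omega\in L^2_\loc(U,\so(m)\otimes\wedge^1\R^2)$ is a distributional solution of \eqref{eq:Compatibility}. Then \eqref{eq:Pfaff} has a solution $P\in W^{1,2}_\loc(U,\SO(m))$. If $P_0$ and $P_1$ are solutions in this class, then $P_0=CP_1$ for a constant matrix $C\in\SO(m)$.
\end{theorem}

For smooth coefficients this is the Frobenius theorem. Without assuming antisymmetry, Hartman and Wintner \cite{hartman} solved \eqref{eq:Pfaff} for continuous coefficients, and S.~Mardare \cite{mardare2003,mardare2005} did so for coefficients in $L^\infty_\loc$ and then in $L^p_\loc$, $p>2$. To reach $p=2$, Litzinger passes to the Coulomb gauge of Rivi\`ere \cite{riviere} and Schikorra \cite{schikorra}. He shows that the transformed form vanishes by combining the boundary regularity of M\"uller and Schikorra \cite{muller} with Wente's uniqueness theorem \cite{wente}, and then glues local solutions. Li and Su \cite{lisu} use Coulomb gauges and compensated compactness in higher dimensions. An earlier preprint of Li \cite[Section 4]{li} proposes an energy identity in place of Wente's theorem. That shortcut rests on the vanishing of the trace of a product of three antisymmetric matrices, which fails for the standard basis of $\so(3)$.

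The work closest to ours, and the simplest earlier proof that we know, is due to Auckly and Kapitanski \cite{auckly} and predates \cite{litzinger}. Their nonlinear Poincar\'e lemma \cite[Lemma 3]{auckly} is Theorem~\ref{thm:Pfaff} on a cube, in any dimension and for any compact Lie group. The idea of treating $L^2$ coefficients by mollification and integration in the coordinate directions is already theirs. Since an $L^2$ form has no restriction to a given line, they first select, by a Fubini argument, a sequence of mollifications and a position of the coordinates for which the coefficients and their commutators behave well on the coordinate slices. The solution is then constructed from those slices. They treat more general domains by means of a triangulation and a holonomy representation \cite[Section 3.3]{auckly}.

Our observation is that $\Omega$ never has to be restricted to a line or integrated along one. It is enough to know the following fact about \emph{smooth} forms, which are not assumed to be compatible.

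\begin{lemma}\label{lem:Estimate}
For every $A\in C^\infty(\R^2,\so(m)\otimes\wedge^1\R^2)$ there is $Q\in C^\infty(\R^2,\SO(m))$ such that $\partial_2Q=QA_2$ and, on every square $S_R=(-R,R)^2$,
\begin{equation}\label{eq:Estimate}
  \int_{S_R}\abs{\partial_1Q-QA_1}\,\dd x\le R\int_{S_R}\abs{F(A)}\,\dd x.
\end{equation}
\end{lemma}

The field $Q$ is the classical axial gauge, and the identity behind \eqref{eq:Estimate} is the one in the textbook proof of the Frobenius theorem. Bounding a connection by its curvature in a gauge defined by parallel transport is also a familiar device; see Uhlenbeck \cite{uhlenbeck}. What matters here is that \eqref{eq:Estimate} involves only area integrals and that its constant does not depend on $A$. The curvatures of the mollifications of $\Omega$ tend to zero in $L^1_\loc$. Hence the corresponding fields $Q$ are bounded in $W^{1,1}_\loc$, and each of their limit points solves \eqref{eq:Pfaff}. This holds for any sequence of mollifications and any position of the axes, even if the mollified coefficients diverge on the line from which the integration starts. Moreover, a single limit gives the solution on the whole plane. As $U$ is diffeomorphic to the plane, there is nothing to glue.

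The main application in \cite{litzinger} is the recovery of a surface from its two fundamental forms. We include it so that this result, too, has a complete elementary proof.

\begin{theorem}[{\cite{litzinger}}]\label{thm:FTST}
Let $U$ be as in Theorem~\ref{thm:Pfaff}. Consider matrix fields
\[
  (a_{ij})\in(W^{1,2}_\loc\cap L^\infty_\loc)(U,\Sym^+(2)),\qquad (b_{ij})\in L^2_\loc(U,\Sym(2)),
\]
where the eigenvalues of $(a_{ij})$ are locally bounded away from zero. With $(a^{ij})=(a_{ij})^{-1}$, set
\begin{gather*}
  b_i^j=a^{jk}b_{ik},\qquad
  \Gamma_{ij}^k=\tfrac12a^{k\ell}(\partial_ia_{j\ell}+\partial_ja_{i\ell}-\partial_\ell a_{ij}),\\
  G=\begin{pmatrix}a_{11}&a_{12}&0\\a_{21}&a_{22}&0\\0&0&1\end{pmatrix}^{1/2},\qquad
  \Gamma_i=\begin{pmatrix}\Gamma_{i1}^1&\Gamma_{i2}^1&-b_i^1\\ \Gamma_{i1}^2&\Gamma_{i2}^2&-b_i^2\\ b_{i1}&b_{i2}&0\end{pmatrix},
\end{gather*}
and assume that the fields $\Omega_i=(G\Gamma_i-\partial_iG)G^{-1}$ satisfy \eqref{eq:Compatibility} in the sense of distributions. Then there is an immersion $\theta\in W^{2,2}_\loc(U,\R^3)$ for which, almost everywhere,
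\begin{equation}\label{eq:Forms}
  \partial_i\theta\cdot\partial_j\theta=a_{ij},\qquad
  \partial_{ij}\theta\cdot\frac{\partial_1\theta\times\partial_2\theta}{\abs{\partial_1\theta\times\partial_2\theta}}=b_{ij}.
\end{equation}
Any two such immersions differ by a proper isometry of $\R^3$.
\end{theorem}

Section~\ref{sec:Notation} fixes the notation and lists the textbook facts that we use. Lemma~\ref{lem:Estimate} and Theorem~\ref{thm:Pfaff} are proved in Section~\ref{sec:Pfaff}, and Theorem~\ref{thm:FTST} is deduced in Section~\ref{sec:FTST}.

\section{Notations and Preliminaries}\label{sec:Notation}

The symbols $\so(m)$, $\SO(m)$, $\Sym(m)$, and $\Sym^+(m)$ stand for the antisymmetric, special orthogonal, symmetric, and symmetric positive definite real $m\times m$ matrices. Matrices carry the Frobenius norm $\abs{\,\cdot\,}$, which is unchanged under multiplication by an orthogonal matrix on either side. Tensor indices take the values $1,2$ and are summed when repeated. A Sobolev map is called an immersion if its partial derivatives are linearly independent almost everywhere.

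Written out with test functions, the compatibility condition \eqref{eq:Compatibility} says that
\begin{equation}\label{eq:Weak}
  \int_U\bigl(\Omega\wedge\dd\varphi+\varphi\,\Omega\wedge\Omega\bigr)=0
  \qquad\text{for all }\varphi\in C_c^\infty(U),
\end{equation}
since the integrand equals $(\Omega_1\partial_2\varphi-\Omega_2\partial_1\varphi+\varphi[\Omega_1,\Omega_2])\,\dd x_1\wedge\dd x_2$.

Besides the basic properties of mollifiers and weak derivatives, the proof of Theorem~\ref{thm:Pfaff} uses three classical facts.

\begin{enumerate}
\item[(a)] \emph{Linear ordinary differential equations.} If $B\colon\R\to\so(m)$ is smooth, then $Y'=YB$ has a unique solution on $\R$ with prescribed $Y(0)\in\SO(m)$. If $B$ and $Y(0)$ depend smoothly on a parameter, then $Y$ is jointly smooth. The solution stays in $\SO(m)$, because $(YY^T)'=Y(B+B^T)Y^T=0$ and $\det Y$ is continuous.

\item[(b)] \emph{Rellich's theorem.} The embedding $W^{1,1}(S_R)\subset L^1(S_R)$ is compact. By a diagonal argument, a sequence that is bounded in $W^{1,1}(S_R)$ for every $R$ has a subsequence that converges in $L^1_\loc(\R^2)$ and almost everywhere.

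\item[(c)] \emph{The Riemann mapping theorem.} A nonempty, connected, simply connected open set $U\subsetneq\R^2$ is biholomorphic to the unit disk. The map $x\mapsto x/\sqrt{1+\abs{x}^2}$ takes the plane diffeomorphically onto the disk. Hence, for $U$ as in Theorem~\ref{thm:Pfaff}, there is a smooth orientation-preserving diffeomorphism $\Phi\colon\R^2\to U$.
\end{enumerate}

\section{Pfaffian Systems with Coefficients in $L^2$}\label{sec:Pfaff}

We begin with the estimate for smooth forms.

\begin{proof}[Proof of Lemma~\ref{lem:Estimate}]
Starting from $Q(0,0)=I$, solve $\partial_1Q=QA_1$ along the axis $\{x_2=0\}$, and then solve $\partial_2Q=QA_2$ along each vertical line. By (a), this defines a smooth map $Q\colon\R^2\to\SO(m)$. The error $E=\partial_1Q-QA_1$ vanishes on $\{x_2=0\}$ and satisfies
\[
  \partial_2E=\partial_1(QA_2)-QA_2A_1-Q\,\partial_2A_1=EA_2+QF(A).
\]
Since $\partial_2Q^T=-A_2Q^T$, it follows that $\partial_2(EQ^T)=QF(A)Q^T$. As $Q$ is orthogonal, we obtain
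\[
  \abs{E(x_1,x_2)}\le\biggl\lvert\int_0^{x_2}\abs{F(A)(x_1,t)}\,\dd t\biggr\rvert.
\]
Integrating over the upper and lower halves of $S_R$ gives \eqref{eq:Estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pfaff}]
\emph{Existence for $U=\R^2$.} Let $(\rho_k)$ be a standard sequence of mollifiers and put $A^k=\rho_k*\Omega$. These forms are smooth and $\so(m)$-valued, and $A^k\to\Omega$ in $L^2_\loc$. Convolving \eqref{eq:Compatibility} with $\rho_k$ shows that
\[
  F(A^k)=[A^k_1,A^k_2]-\rho_k*[\Omega_1,\Omega_2].
\]
Both terms on the right converge to $[\Omega_1,\Omega_2]$ in $L^1_\loc$, the first by the Cauchy--Schwarz inequality. Thus $F(A^k)\to0$ in $L^1_\loc$, and Lemma~\ref{lem:Estimate} provides smooth maps $Q^k\colon\R^2\to\SO(m)$ with
\begin{equation}\label{eq:Approximate}
  \partial_iQ^k-Q^kA^k_i\to0\quad\text{in }L^1_\loc,\qquad i=1,2.
\end{equation}
Since $\abs{Q^k}=\sqrt m$ and $\abs{Q^kA^k_i}=\abs{A^k_i}$, the sequence $(Q^k)$ is bounded in $W^{1,1}(S_R)$ for every $R$. By (b), a subsequence converges in $L^1_\loc$ and almost everywhere to a map $P$, which takes values in the closed set $\SO(m)$. Along this subsequence,
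\[
  \abs{Q^kA^k_i-P\Omega_i}\le\abs{A^k_i-\Omega_i}+\abs{(Q^k-P)\Omega_i}\to0\quad\text{in }L^1_\loc,
\]
because the last term tends to zero almost everywhere and is dominated by $2\abs{\Omega_i}$. Passing to the limit in \eqref{eq:Approximate}, we find $\partial_iP=P\Omega_i$ in the sense of distributions. The right-hand side lies in $L^2_\loc$, so $P\in W^{1,2}_\loc(\R^2,\SO(m))$.

\emph{Existence for general $U$.} Take $\Phi$ as in (c). The pullback $\Phi^*\Omega$ has the components $(\partial_i\Phi_j)\,\Omega_j\circ\Phi$, which are antisymmetric and belong to $L^2_\loc(\R^2)$. Pullback commutes with wedge products and with the differential of a test function. The change of variables formula therefore shows that $\Phi^*\Omega$ satisfies \eqref{eq:Weak} on $\R^2$. Hence there is $\tilde P\in W^{1,2}_\loc(\R^2,\SO(m))$ with $\dd\tilde P=\tilde P\,\Phi^*\Omega$. By the chain rule, $P=\tilde P\circ\Phi^{-1}$ lies in $W^{1,2}_\loc(U,\SO(m))$ and satisfies $\dd P=P\Omega$.

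\emph{Uniqueness.} For two solutions $P_0$ and $P_1$, the product rule gives
\[
  \partial_i(P_0P_1^T)=P_0(\Omega_i+\Omega_i^T)P_1^T=0.
\]
As $U$ is connected, $P_0P_1^T$ is a constant element of $\SO(m)$.
\end{proof}

\section{Application to the Fundamental Theorem of Surface Theory}\label{sec:FTST}

The passage from the Pfaffian system to the immersion is that of Ciarlet, Gratie, and C.~Mardare \cite{ciarlet}, which is also followed in \cite{litzinger}. We first check that Theorem~\ref{thm:Pfaff} applies and then construct $\theta$.

\subsection{Regularity and antisymmetry of the coefficients}

Locally, $(a_{ij})$ takes almost all of its values in a compact subset of $\Sym^+(2)$. Inversion and the square root are smooth on $\Sym^+(2)$. By the chain rule, $(a^{ij})$, $G$, $G^{-1}$, and $(\det G)^{-1}$ therefore belong to the algebra $W^{1,2}_\loc\cap L^\infty_\loc$. Consequently $\Gamma_i$ and $\Omega_i$ lie in $L^2_\loc$.

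Writing $\Gamma_{ij\ell}=\frac12(\partial_ia_{j\ell}+\partial_ja_{i\ell}-\partial_\ell a_{ij})$, we have
\begin{equation}\label{eq:Lowered}
  G^2\Gamma_i=\begin{pmatrix}\Gamma_{i11}&\Gamma_{i21}&-b_{i1}\\ \Gamma_{i12}&\Gamma_{i22}&-b_{i2}\\ b_{i1}&b_{i2}&0\end{pmatrix}.
\end{equation}
Since $\Gamma_{ij\ell}+\Gamma_{i\ell j}=\partial_ia_{j\ell}$, the sum of this matrix and its transpose is $\partial_i(G^2)$. Therefore
\[
  G(\Omega_i+\Omega_i^T)G=G^2\Gamma_i+\Gamma_i^TG^2-G\,\partial_iG-(\partial_iG)G=0,
\]
so that $\Omega_i\in\so(3)$ almost everywhere.

\subsection{Existence and uniqueness of the immersion}

We need the weak form of the linear Poincar\'e lemma; see, for instance, \cite[Theorem 6.5]{mardare2007}. We include its standard proof.

\begin{lemma}\label{lem:Poincare}
Let $U$ be as in Theorem~\ref{thm:Pfaff}. If $f_1,f_2\in L^2_\loc(U)$ and $\partial_1f_2=\partial_2f_1$ in the sense of distributions, then $f_i=\partial_i\theta$ for some $\theta\in W^{1,2}_\loc(U)$.
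\end{lemma}

\begin{proof}
After pulling back $f_i\,\dd x_i$ by $\Phi$, we may assume that $U=\R^2$. The smooth fields $\rho_k*(f_1,f_2)$ are curl-free, so they are the gradients of smooth functions $\theta^k$, which we normalize by $\int_{S_1}\theta^k=0$. By Poincar\'e's inequality, $(\theta^k)$ is a Cauchy sequence in $W^{1,2}(S_R)$ for every $R\ge1$. Its limit is the required function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FTST}]
Let $P\in W^{1,2}_\loc(U,\SO(3))$ be given by Theorem~\ref{thm:Pfaff}, and let $f_1,f_2,f_3$ be the columns of $M=PG\in W^{1,2}_\loc\cap L^\infty_\loc$. Then
\[
  M^TM=G^2,\qquad\det M>0,\qquad\partial_iM=P(\Omega_iG+\partial_iG)=M\Gamma_i.
\]
The first two relations say that $f_i\cdot f_j=a_{ij}$ and $f_3=(f_1\times f_2)/\abs{f_1\times f_2}$. The third gives
\[
  \partial_if_j=\Gamma_{ij}^kf_k+b_{ij}f_3,
\]
which is symmetric in $i$ and $j$. By Lemma~\ref{lem:Poincare}, applied to each component, there is $\theta\in W^{1,2}_\loc(U,\R^3)$ with $\partial_i\theta=f_i$. The fields $f_1,f_2$ belong to $W^{1,2}_\loc$ and are linearly independent almost everywhere, so $\theta$ is an immersion of class $W^{2,2}_\loc$. Finally, $\partial_{ij}\theta\cdot f_3=b_{ij}$, which proves \eqref{eq:Forms}.

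Now let $\tilde\theta\in W^{2,2}_\loc(U,\R^3)$ be any immersion satisfying \eqref{eq:Forms}. The fields $\tilde f_i=\partial_i\tilde\theta$ are locally bounded because $(a_{ij})$ is. Together with the unit normal $\tilde f_3=(\tilde f_1\times\tilde f_2)/\det G$, they form the columns of a matrix field $\tilde M\in W^{1,2}_\loc\cap L^\infty_\loc$ with $\tilde M^T\tilde M=G^2$ and $\det\tilde M>0$. Differentiating the scalar products of the columns, and using $\partial_i\tilde f_j=\partial_j\tilde f_i$ and \eqref{eq:Forms}, we obtain
\[
  \partial_i\tilde f_j\cdot\tilde f_\ell=\Gamma_{ij\ell},\qquad
  \partial_i\tilde f_j\cdot\tilde f_3=b_{ij}=-\partial_i\tilde f_3\cdot\tilde f_j,\qquad
  \partial_i\tilde f_3\cdot\tilde f_3=0.
\]
By \eqref{eq:Lowered}, this means that $\tilde M^T\partial_i\tilde M=G^2\Gamma_i$, that is, $\partial_i\tilde M=\tilde M\Gamma_i$. Hence $\tilde P=\tilde MG^{-1}$ belongs to $W^{1,2}_\loc(U,\SO(3))$ and satisfies
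\[
  \partial_i\tilde P=\tilde M\Gamma_iG^{-1}-\tilde MG^{-1}(\partial_iG)G^{-1}=\tilde P\Omega_i.
\]
Theorem~\ref{thm:Pfaff} yields $\tilde P=CP$ with a constant $C\in\SO(3)$. Thus $\partial_i\tilde\theta=C\,\partial_i\theta$, and $\tilde\theta-C\theta$ is constant on the connected set $U$.
\end{proof}

\end{document}
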